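\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{DEF}[THM]{Definition}
\newtheorem{RMK}[THM]{Remark}
\newtheorem{EX}[THM]{Example}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title[Colored Jones polynomials of $2$-bridge links]{The colored Jones polynomials of $2$-bridge links for all simple Lie algebras and all colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Yuasa computed the $\mathfrak{sl}_3$ colored Jones polynomials of $2$-bridge links for the colors $(n,0)$.
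We give an explicit formula for all colors $(m,n)$ and, more generally, for every simple Lie algebra and arbitrary dominant weights on the components.
The same local formulas show that the colored Jones function of any link is $q$-holonomic for $G_2$, the case left open by Garoufalidis and L\^e.
\end{abstract}
\maketitle

\section{Introduction}
Reshetikhin and Turaev~\cite{RT} defined a link invariant from a simple Lie algebra $\g$ and a dominant weight, called a color, on each component.
We call it the $\g$ colored Jones polynomial.
For $\mathfrak{sl}_2$, it was written as an explicit multiple sum by Masbaum~\cite{Mas} for twist knots and by Takata~\cite{Tak} for $2$-bridge knots.
Collier~\cite{Col} treated $2$-bridge links with two different colors.
Such sums are the usual testing ground for conjectures on the growth, the recursions and the degrees of quantum invariants.

Much less is known in higher rank.
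Torus knots are covered by the formula of Rosso and Jones~\cite{RJ}, which was made explicit for $\mathfrak{sl}_3$ and $T(2,k)$ in \cite{GMV}.
Yuasa~\cite{Yua} proved twist formulas for $A_2$ webs and computed the $\mathfrak{sl}_3$ colored Jones polynomials of all $2$-bridge links for the colors $(n,0)$.
Kawasoe~\cite{Kaw} did the same for a family of pretzel links.
For the colored HOMFLY polynomial, Wedrich~\cite{Wed} treated $2$-bridge links with one-column colors, and Fang and Zhou~\cite{FZ} proved a closed formula for double twist knots with rectangular colors.
Apart from torus knots, the color in these results is a multiple of a fundamental weight, so the relevant tensor products have no multiplicities.
For $\mathfrak{sl}_3$ this excludes every $(m,n)$ with $mn\neq0$.

General colors have been approached through $R$-matrix state sums.
Gruen and San Mart\'in Su\'arez~\cite{GS} wrote out such a sum for $\mathfrak{sl}_3$, with eleven indices at each crossing.
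Garoufalidis and L\^e~\cite[Theorem~6]{GL} proved that the colored Jones function is $q$-holonomic for $\g\neq G_2$.
Their proof needs the structure constants of a PBW basis, and for this reason they left $G_2$ open \cite[Remark~7.1]{GL}.

In this paper, we remove the restrictions on the color and on the Lie algebra from Yuasa's theorem.
Theorem~\ref{main} is a formula for every $2$-bridge link, every simple $\g$ and arbitrary colors, which may differ on the two components.
It is built from the Cartan matrix and two reduced words for the longest element of the Weyl group.
For a knot, each summand is a signed power of $q$ times a product of $q$-binomial coefficients.
The number of summation indices is independent of the colors and linear in the number of twists.
For $\mathfrak{sl}_3$ and any $(m,n)$, there are eight indices for each full twist and two between consecutive twist regions (Theorem~\ref{sl3}).
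As far as we know, no such formula was available in higher rank for general colors.
Our local formulas also apply to arbitrary links, and they give $q$-holonomicity for $G_2$ (Theorem~\ref{holonomic}).

The main point is to use no basis.
We compute with monomials in the Chevalley generators, although they are linearly dependent, and we keep their length bounded by passing back and forth between highest and lowest weight vectors.
Several ingredients are known.
Evaluation by the $\mathfrak{sl}_2$ commutation relation is used in \cite{GLL}, and an $R$-matrix is expressed through the coproduct and the antipode in \cite{GK}.
The proof of Theorem~\ref{twist} is a form of the ABRR equation~\cite{ABRR}.
Our cup is the extremal projector~\cite{AST}, factored by the dynamical Weyl group~\cite{EV}.

Section~2 fixes notation and introduces the monomials.
We prove the twist formulas in section~3 and the cap and cup formulas in section~4.
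Section~5 contains the formulas for colored Jones polynomials.

\section{Preliminaries}
\subsection{Weights and quantum integers}
Let $\g$ be a complex simple Lie algebra with simple roots $\alpha_i$, simple reflections $s_i$ and Weyl vector $\rho$.
The longest element $w_0$ of the Weyl group has length $N$.
Short roots have square length $2$, and $h_i(\nu)=2(\nu,\alpha_i)/(\alpha_i,\alpha_i)$.
Put $v=q^{1/2}$ and $v_i=v^{(\alpha_i,\alpha_i)/2}$.
The ground field is $\mathbb{Q}(v^{1/D})$, where $D(\nu,\nu')\in\mathbb{Z}$ for all weights $\nu,\nu'$.
For $h\in\mathbb{Z}$ and $t\geq0$, set
\[
[h]_i=\frac{v_i^h-v_i^{-h}}{v_i-v_i^{-1}},\qquad
\qb{h}{t}_i=\prod_{s=1}^{t}\frac{[h-s+1]_i}{[s]_i}.
\]
The upper entry $h$ may be negative.
We drop the subscript when $v_i=v$.
For a dominant weight $\lambda$, put $\lambda^*=-w_0\lambda$ and $\theta_\lambda=v^{(\lambda,\lambda+2\rho)}$, and let $H_\lambda$ be the height of $\lambda+\lambda^*$.

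\subsection{Quantum groups}
We refer to \cite{CP,Lus} for the following facts.
The quantum group $U$ of $\g$ is generated by $E_i$, $F_i$ and $K_\nu$, where $K_\nu$ acts on a vector of weight $\nu'$ by $v^{(\nu,\nu')}$.
Write $K_i=K_{\alpha_i}$, $E_i^{(t)}=E_i^t/[t]_i!$ and $F_i^{(t)}=F_i^t/[t]_i!$.
For $\eps=\pm1$ there is a coproduct $\Delta^\eps$ with $\Delta^\eps(K_\nu)=K_\nu\otimes K_\nu$ and
\[
\Delta^\eps(E_i)=E_i\otimes K_i^{\eps}+1\otimes E_i,\qquad
\Delta^\eps(F_i)=F_i\otimes1+K_i^{-\eps}\otimes F_i .
\]
Tensor products are formed with $\Delta=\Delta^+$.
The braiding is $\check R=P\Pi\Theta$.
Here $P$ is the flip, $\Pi$ multiplies a tensor of weights $\nu,\nu'$ by $v^{(\nu,\nu')}$, and $\Theta$ is the quasi-$R$-matrix.
We only need that $\Theta\Delta^+(f)=\Delta^-(f)\Theta$ for $f\in U$, and that $\Theta-1$ is a sum of terms (a nonempty product of $E$'s)${}\otimes{}$(a nonempty product of $F$'s).

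Let $V_\lambda$ be the irreducible module with highest weight vector $\eta_\lambda$ of weight $\lambda$.
Its dual is isomorphic to $V_{\lambda^*}$, and a positive curl acts on it by $\theta_\lambda$.
The \emph{colored Jones polynomial} $J^{\g}(L;q)$, with the colors as subscripts, is the Reshetikhin--Turaev invariant of $L$ with zero framing, divided by $\dim_qV_\lambda$ for each component of color $\lambda$.
Reversing a component replaces its color $\lambda$ by $\lambda^*$.
For knots this is the normalization of \cite{Yua}.
For two components of color $\lambda$, the invariant of \cite{Yua} is ours times $\theta_\lambda^{-2\operatorname{lk}(L)}\dim_qV_\lambda$.

\subsection{Monomials}
A \emph{monomial} $x=i_1^{x_1}\cdots i_n^{x_n}$ is a word $(i_1,\dots,i_n)$ together with exponents $x_k\geq0$.
Put
\[
F^x=F_{i_1}^{(x_1)}\cdots F_{i_n}^{(x_n)},\quad
E^x=E_{i_1}^{(x_1)}\cdots E_{i_n}^{(x_n)},\quad
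|x|=\sum_kx_k\alpha_{i_k},\quad \|x\|=\sum_kx_k.
\]
We write $xy$ for concatenation and $x^\op$ for reversal.
Monomials with the same word are added by adding exponents, and for two such monomials we set
\[
B(b,x)=\frac12\sum_k(\alpha_{i_k},\alpha_{i_k})b_kx_k+\sum_{k<r}(\alpha_{i_k},\alpha_{i_r})b_kx_r .
\]
Note that $B(x,x)=\frac12(|x|,|x|)$.

Fix two reduced words $\bi$ and $\bj$ for $w_0$.
Let $e_\bi(\lambda)$ be the monomial with word $\bi=(i_1,\dots,i_N)$ and exponents $h_{i_k}(s_{i_{k+1}}\cdots s_{i_N}\lambda)$.
Then $|e_\bi(\lambda)|=\lambda+\lambda^*$ and $e_\bi(\lambda)^\op=e_{\bi^\op}(\lambda^*)$.
By the quantum Verma identities \cite[39.3]{Lus}, the lowest weight vector $\xi_{\lambda^*}:=F^{e_\bi(\lambda)}\eta_\lambda$ of $V_\lambda$ is independent of $\bi$.
Each factor of $F^{e_\bi(\lambda)}$ takes the top of an $\mathfrak{sl}_2$-string to its bottom, so the same divided power of $E_i$ undoes it.
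Hence
\begin{equation}\label{extremal}
\xi_\lambda=F^{e_\bi(\lambda^*)}\eta_{\lambda^*},\qquad
\eta_\lambda=E^{e_\bj(\lambda^*)}\xi_{\lambda^*}.
\end{equation}
The vector $\xi_\lambda\in V_{\lambda^*}$ has weight $-\lambda$.

\begin{DEF}\label{defW}
Let $b=j_1^{b_1}\cdots j_u^{b_u}$ and $x=i_1^{x_1}\cdots i_n^{x_n}$ be any monomials, and let $x'$ have the same word as $x$.
Consider the arrays $(d_{kr})$ of non-negative integers such that
\[
d_{kr}=0\text{ unless }j_k=i_r,\qquad \sum_rd_{kr}=b_k,\qquad\sum_kd_{kr}=x_r-x'_r.
\]
Put $x_r^{[k]}=x_r-\sum_{k'>k}d_{k'r}$ and define
\[
W_\lambda(b;x,x')=\sum_{(d_{kr})}\ \prod_{j_k=i_r}
\qb{h_{i_r}\bigl(\lambda-\sum_{r'>r}x^{[k]}_{r'}\alpha_{i_{r'}}\bigr)-x_r^{[k]}+\sum_{r'\geq r}d_{kr'}}{d_{kr}}_{i_r}.
\]
\end{DEF}

\begin{LEM}\label{contract}
We have
\[
E^bF^x\eta_\lambda=\sum_{x'}W_\lambda(b;x,x')F^{x'}\eta_\lambda,\qquad
F^bE^x\xi_\lambda=\sum_{x'}W_\lambda(b;x,x')E^{x'}\xi_\lambda .
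\]
\end{LEM}
\begin{proof}
The generators $E_j$ and $F_i$ commute for $j\neq i$.
On a vector of weight $\nu$ we have \cite[23.1.3]{Lus}
\[
E_i^{(a)}F_i^{(c)}=\sum_{t=0}^{\min\{a,c\}}\qb{h_i(\nu)-c+a}{t}_iF_i^{(c-t)}E_i^{(a-t)}.
\]
Move the factors of $E^b$ to the right one at a time, starting with the last.
Let $d_{kr}$ be the value of $t$ when the $k$-th factor of $E^b$ passes the $r$-th factor of $F^x$.
Since $E_j\eta_\lambda=0$, only the terms with $\sum_rd_{kr}=b_k$ survive.
At that passage $a=\sum_{r'\geq r}d_{kr'}$, $c=x_r^{[k]}$ and $\nu=\lambda-\sum_{r'>r}x_{r'}^{[k]}\alpha_{i_{r'}}$.
This proves the first formula.
The second follows by the automorphism $E_i\leftrightarrow F_i$, $K_\nu\mapsto K_{-\nu}$.
\end{proof}

Combining this with \eqref{extremal}, we can shorten a monomial of any length to one with word $\bi$ or $\bj$.
\begin{LEM}\label{convert}
For any monomials $x$ and $y$,
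\begin{align*}
E^y\xi_\lambda&=\sum_{x'}W_{\lambda^*}(y;e_\bi(\lambda^*),x')\,F^{x'}\eta_{\lambda^*},\\
F^x\eta_\lambda&=\sum_{y'}W_{\lambda^*}(x;e_\bj(\lambda^*),y')\,E^{y'}\xi_{\lambda^*}.
\end{align*}
\end{LEM}

\section{Twist formulas}
\subsection{The quasi-$R$-matrix on monomials}
For monomials $a,b,c$ with the same word, put
\[
Q_\lambda(a,b,c)=B(c,a+b+c)-B(b,a)+(|b|-|c|,\lambda)-(|c|,\rho).
\]
\begin{PROP}\label{theta}
Let $u$ be a vector in any finite-dimensional module and $\eps=\pm1$. Then
\[
\Theta^{\eps}(F^x\eta_\lambda\otimes u)=\sum_{a+b+c=x}(-1)^{\|c\|}v^{\eps Q_\lambda(a,b,c)}\,F^a\eta_\lambda\otimes F^{bc^\op}u .
\]
\end{PROP}
\begin{proof}
The antipode for $\Delta^\eps$ is given by $S^\eps(F_i)=-K_i^\eps F_i$.
Using the $q$-binomial theorem and moving the $K$'s, we get
\begin{align}
\Delta^\eps(F^x)&=\sum_{a+b=x}v^{\eps B(b,a)}F^aK_{-\eps|b|}\otimes F^b,\label{coprod}\\
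S^\eps(F^c)&=(-1)^{\|c\|}v^{\eps(B(c,c)-(|c|,\rho))}K_{\eps|c|}F^{c^\op}.\notag
\end{align}
In any Hopf algebra $f\otimes1=\sum\Delta(f_{(1)})(1\otimes S(f_{(2)}))$.
For $f=F^x$ this gives
\begin{equation}\label{move}
F^x\eta_\lambda\otimes u=\sum_{y+c=x}(-1)^{\|c\|}v^{\eps(B(c,x)-(|c|,\lambda+\rho))}\Delta^\eps(F^y)(\eta_\lambda\otimes F^{c^\op}u).
\end{equation}
Now $\Theta^\eps\Delta^\eps(F^y)=\Delta^{-\eps}(F^y)\Theta^\eps$, and $\Theta^\eps$ fixes $\eta_\lambda\otimes F^{c^\op}u$.
Apply $\Theta^\eps$ to \eqref{move} and expand $\Delta^{-\eps}(F^y)$ by \eqref{coprod}.
The term with $a+b=y$ acquires the factor $v^{\eps(-B(b,a)+(|b|,\lambda))}$, as required.
\end{proof}

\subsection{Twists of three strands}
Fix a dominant weight $\mu$, and let $\pi$ be the linear form on $V_\mu$ which takes the coefficient of $\eta_\mu$.
Put
\[
\mathcal H_\lambda=\operatorname{Hom}_U(V_\mu,V_\lambda\otimes V_{\lambda^*}\otimes V_\mu),\qquad
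\hat\psi=(1\otimes1\otimes\pi)\psi(\eta_\mu)\quad(\psi\in\mathcal H_\lambda).
\]
Thus $\hat\psi$ is a vector of weight zero in $V_\lambda\otimes V_{\lambda^*}$.
The generators $\sigma_1,\sigma_2$ of the braid group $B_3$ act by $\check R$, and the rightmost letter of a braid word acts first.
We use the braids
\[
\tau=\sigma_2^2\colon\mathcal H_\lambda\to\mathcal H_\lambda,\qquad
\phi=\sigma_1\sigma_2^2\colon\mathcal H_\lambda\to\mathcal H_{\lambda^*}.
\]

A \emph{state} is a pair $p=(x,y)$ of monomials with $|x|=|y|$.
It gives the vector
\[
[x,y]_\lambda=F^x\eta_\lambda\otimes E^y\xi_\lambda\in V_\lambda\otimes V_{\lambda^*}.
\]
A finitely supported row vector $f$, indexed by states, \emph{represents} the vector $\sum f(x,y)[x,y]_\lambda$.
Different rows may represent the same vector.

\begin{DEF}\label{matrices}
For states $p=(x,y)$ and $p'=(x',y')$, put $\nu=\lambda-|x|$ and
\begin{align*}
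\delta_\lambda(x)&=\theta_\lambda^{-1}v^{(\nu,\nu-2\mu-2\rho)},\\
\mathsf Z^\eps_\lambda(p,p')&=\sum_{b+c=x-x'}(-1)^{\|c\|}v^{\eps Q_\lambda(x',b,c)}W_\lambda(bc^\op;y,y'),\\
\mathsf T^+_\lambda(p,p')&=\delta_\lambda(x)\,\mathsf Z^-_\lambda(p,p'),\qquad
\mathsf T^-_\lambda(p,p')=\delta_\lambda(x')^{-1}\,\mathsf Z^+_\lambda(p,p'),\\
\mathsf C_\lambda(p,p')&=(-1)^{H_\lambda}v^{-2(\nu,\mu+\rho)}\,W_{\lambda^*}(y;e_\bi(\lambda^*),x')\,W_{\lambda^*}(x;e_\bj(\lambda^*),y').
\end{align*}
In $\mathsf Z^\eps$ and $\mathsf T^\pm$, the state $p'$ has the same words as $p$.
In $\mathsf C$, it has the words $(\bi,\bj)$.
Each row of these matrices has finitely many non-zero entries.
\end{DEF}

\begin{LEM}\label{singular}
Let $X$ be a finite-dimensional module, and let $t\in X\otimes V_\zeta$ be a vector of weight $\mu$ killed by all $E_i$. Then
$\check Rt=\theta_\zeta^{-1}P(1\otimes K_{\mu+2\rho})t$.
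\end{LEM}
\begin{proof}
The vector $(1\otimes E_i)t$ has weight $\mu+\alpha_i$, and $(\alpha_i,\mu+\alpha_i)=(\alpha_i,\mu+2\rho)$.
It follows that
\[
(K_i\otimes E_i+E_i\otimes1)(1\otimes K_{\mu+2\rho})t=(1\otimes K_{\mu+2\rho-\alpha_i})\Delta(E_i)t=0 .
\]
So both sides of the claimed identity are vectors of $V_\zeta\otimes X$ killed by all $E_i$.
A non-zero vector with this property has a non-zero component in $\eta_\zeta\otimes X$.
Indeed, its component of maximal weight in the first factor is killed by all $E_i\otimes1$, and $V_\zeta$ is irreducible.
It therefore suffices to compare the components in $\eta_\zeta\otimes X$.
Since $\Theta-1$ lowers the weight in $V_\zeta$, both are $v^{(\zeta,\mu-\zeta)}$ times the component of $Pt$.
\end{proof}

\begin{THM}[Twist formulas]\label{twist}
Let $\psi\in\mathcal H_\lambda$, and suppose that $f$ represents $\hat\psi$.
Then $f\,\mathsf T^\pm_\lambda$ represents $\widehat{\tau^{\pm1}\psi}$, and $(-1)^{H_\lambda}\theta_\lambda^{-1}f\,\mathsf C_\lambda$ represents $\widehat{\phi\psi}$.
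\end{THM}
\begin{proof}
Put $t=\sigma_2\psi(\eta_\mu)\in V_\lambda\otimes V_\mu\otimes V_{\lambda^*}$.
Since $\Theta-1$ lowers the weight in $V_\mu$, we have $(1\otimes\pi\otimes1)t=(1\otimes K_\mu)\hat\psi$.
The braid $\sigma_1\sigma_2$ acts on $t$ as the braiding of $X=V_\lambda\otimes V_\mu$ with $V_{\lambda^*}$.
Lemma~\ref{singular} and $\theta_{\lambda^*}=\theta_\lambda$ give
\[
\widehat{\phi\psi}=\theta_\lambda^{-1}P(1\otimes K_{2\mu+2\rho})\hat\psi .
\]
The second factor of $[x,y]_\lambda$ has weight $-\nu$, so the assertion for $\phi$ follows from Lemma~\ref{convert}.

Next, $\tau=\sigma_1^{-1}\phi$, and $\sigma_1$ acts on $\hat\psi$ by $P\Pi\Theta$.
Hence
\[
\widehat{\tau\psi}=\Theta^{-1}\delta\hat\psi,\qquad
\delta=\theta_\lambda^{-1}\Pi^{-1}(1\otimes K_{2\mu+2\rho}).
\]
Applying this to $\tau^{-1}\psi$ gives $\widehat{\tau^{-1}\psi}=\delta^{-1}\Theta\hat\psi$.
The operator $\delta$ multiplies $[x,y]_\lambda$ by $\delta_\lambda(x)$.
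By Proposition~\ref{theta} and Lemma~\ref{contract}, we have $\Theta^\eps[x,y]_\lambda=\sum_{p'}\mathsf Z^\eps_\lambda(p,p')[x',y']_\lambda$.
This proves the assertion for $\tau^{\pm1}$.
\end{proof}

\section{Cap and cup formulas}
\subsection{The cap}
Let $\ev_\lambda$ be the invariant linear form on $V_\lambda\otimes V_{\lambda^*}$ with $\ev_\lambda(\eta_\lambda\otimes\xi_\lambda)=1$.
Define a column vector by
\[
\mathsf{ev}_\lambda(x,y)=(-1)^{\|x\|}v^{B(x,x)-(|x|,\lambda+\rho)}W_\lambda(x^\op;y,0).
\]
\begin{LEM}\label{cap}\
\begin{enumerate}
\item $\ev_\lambda([x,y]_\lambda)=\mathsf{ev}_\lambda(x,y)$.
\item $\ev_{\lambda^*}\circ\check R=(-1)^{H_\lambda}\theta_\lambda^{-1}\ev_\lambda$.
\end{enumerate}
\end{LEM}
\begin{proof}
Apply $\ev_\lambda$ to \eqref{move} with $\eps=1$.
By invariance only the term $c=x$ survives, so
\begin{equation}\label{evmove}
\ev_\lambda(F^x\eta_\lambda\otimes u)=(-1)^{\|x\|}v^{B(x,x)-(|x|,\lambda+\rho)}\ev_\lambda(\eta_\lambda\otimes F^{x^\op}u).
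\end{equation}
Now (1) follows from Lemma~\ref{contract}.

Both sides of (2) are invariant forms, so we evaluate them on $\eta_\lambda\otimes\xi_\lambda$.
With $e=e_\bi(\lambda^*)$, we have $\check R(\eta_\lambda\otimes\xi_\lambda)=v^{-(\lambda,\lambda)}F^e\eta_{\lambda^*}\otimes\eta_\lambda$ and $F^{e^\op}\eta_\lambda=\xi_{\lambda^*}$.
Also $\|e\|=H_\lambda$, $B(e,e)=(|e|,\lambda^*)$ and $(|e|,\rho)=2(\lambda,\rho)$.
Thus \eqref{evmove} for $\lambda^*$ gives the value $(-1)^{H_\lambda}\theta_\lambda^{-1}$.
\end{proof}

\subsection{The cup}
The cup formula is not needed for $2$-bridge knots.
Let $\Omega_\lambda$ be the invariant vector in $V_\lambda\otimes V_{\lambda^*}$ with $\ev_\lambda(\Omega_\lambda)=1$.
For a positive integer $z$ and a state $(x,y)$, put $h=h_i(\lambda-|x|)$ and consider the formal sum
\begin{equation}\label{Amatrix}
\sum(-1)^t\frac{[z]_i}{[z+t]_i}\,v_i^{r(s-h)+s'(r'-h-2r)}\,
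W_\lambda(i^r;x,x')\,W_\lambda(i^{s'};i^sy,y')\,(i^{r'}x',y').
\end{equation}
It runs over $x'$, $y'$ and non-negative integers with $r+s=r'+s'=t\leq H_\lambda$.
Let $\mathsf A_i(z)$ be the matrix whose row $(x,y)$ is \eqref{Amatrix}.
Let $\mathsf I$ be the row with entry $1$ at the pair of empty monomials and $0$ elsewhere.

\begin{PROP}\label{cup}
Let $z_1,\dots,z_N$ be the exponents of $e_\bi(\rho)$.
Then $\Omega_\lambda$ is represented by
\[
\mathsf{coev}_\lambda=\mathsf I\,\mathsf A_{i_N}(z_N)\cdots\mathsf A_{i_1}(z_1).
\]
\end{PROP}
\begin{proof}
On the zero weight space of $V_\lambda\otimes V_{\lambda^*}$ consider
\[
A_i(z)=\sum_{t\geq0}(-1)^t\frac{[z]_i}{[z+t]_i}\Delta(F_i^{(t)}E_i^{(t)}).
\]
The terms with $t>H_\lambda$ vanish.
We have $\Delta(E_i^{(t)})=\sum_{r+s=t}v_i^{rs}E_i^{(r)}\otimes E_i^{(s)}K_i^r$.
Together with \eqref{coprod} and Lemma~\ref{contract}, this shows that \eqref{Amatrix} represents $A_i(z)[x,y]_\lambda$.
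So we must prove that $A=A_{i_1}(z_1)\cdots A_{i_N}(z_N)$ sends $\eta_\lambda\otimes\xi_\lambda$ to $\Omega_\lambda$.

On the zero weight vector of a $(2k+1)$-dimensional irreducible module for $E_i,F_i$, the operator $A_i(z)$ acts by
\begin{equation}\label{eigen}
\sum_{t=0}^k(-1)^t\frac{[z]_i}{[z+t]_i}\qb{k+t}{t}_i\qb{k}{t}_i=\prod_{j=1}^k\frac{[j-z]_i}{[j+z]_i}.
\end{equation}
To check this identity, divide by $v_i^z[z]_i$.
Both sides become rational functions of $v_i^{2z}$ which vanish at infinity.
Their poles are simple, at $z=0,-1,\dots,-k$, and the residues agree.

We use the following result of Etingof and Varchenko \cite[\S\S3.4, 3.5 and 4.1]{EV}.
Let $A_i(z)$ act on the zero weight space of a finite-dimensional module with the eigenvalues \eqref{eigen}, and put $z_k=h_{i_k}(s_{i_{k+1}}\cdots s_{i_N}\zeta)$.
Then the product $A_{i_1}(z_1)\cdots A_{i_N}(z_N)$, as a rational function of the $v_i^{h_i(\zeta)}$, is independent of the reduced word.
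In their notation it is $A_{w_0}(-\zeta-\rho)$.

At $\zeta=\rho$ all $z_k$ are positive, so there are no poles, and $z_1=1$.
By \eqref{eigen}, the image of $A_i(1)$ is killed by $E_i$ and $F_i$.
Every $i$ is the first letter of some reduced word for $w_0$, so the image of $A$ consists of invariant vectors.
Finally, $\ev_\lambda\circ A_i(z)=\ev_\lambda$ by invariance.
Hence $A(\eta_\lambda\otimes\xi_\lambda)=\Omega_\lambda$.
\end{proof}

\section{Colored Jones polynomials of $2$-bridge links}
\subsection{$2$-bridge knot and link diagrams}
For integers $a_1,\dots,a_l$, put
\[
\beta=\tau^{a_l}\phi\cdots\tau^{a_2}\phi\,\tau^{a_1}\phi ,
\]
drawn with the rightmost letter at the bottom.
Join the top endpoints $1$ and $2$ by a cap.
At the bottom, join two adjacent endpoints by a cup.
Then connect the two remaining endpoints without new crossings.
\begin{itemize}
\item If the cup joins $2$ and $3$, we get a knot $K(a_1,\dots,a_l)$.
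\item If the cup joins $1$ and $2$, we get a two-component link $L(a_1,\dots,a_l)$.
\end{itemize}
In both cases, orient the strands at the bottom endpoints $1$ and $3$ upward.
For the link, give them the colors $\lambda$ and $\mu$, respectively.

\begin{LEM}\label{diagram}
Every $2$-bridge knot or link is, up to orientation, some $K(a_1,\dots,a_l)$ or $L(a_1,\dots,a_l)$.
\end{LEM}
\begin{proof}
A $2$-bridge link is a $4$-plat with one strand free of crossings \cite[Chapter~12]{BZ}.
So it is obtained from some $\beta\in B_3$ by the closure above.
Either cup may be used, since $\sigma_2\sigma_1$ turns the first cup into the second.

For a two-component link use the second cup.
Then $\beta$ joins the bottom endpoint $3$ to the top endpoint $3$.
For a knot use the first cup.
Then the top endpoint $3$ is joined to the bottom endpoint $2$ or $3$.
This cup absorbs $\sigma_2$, so we may assume that it is $3$.

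The braids with this property form the subgroup generated by $\sigma_1$ and $\sigma_2^2$, that is, by $\phi$ and $\tau$.
The central element $\phi^2=(\sigma_1\sigma_2)^3$ does not affect the link type.
So we may assume $\beta=\tau^{a_l}\phi\cdots\tau^{a_1}\phi\,\tau^{a_0}$.
For a knot, the cup absorbs $\tau^{a_0}$.
For a link, multiply on the right by $\sigma_1^{-1}$, which the cup absorbs and which equals $\tau\phi$ modulo the center.
\end{proof}

The parameters can be read off from a continued fraction.
We have $\phi=\sigma_2^{-1}G\sigma_2$, where $G=\sigma_2\sigma_1\sigma_2$ conjugates $\sigma_1$ and $\sigma_2$ into each other.
Moving each $G$ to the bottom turns $\beta$ into $\sigma_2^{2a_l-1}\sigma_1^{2a_{l-1}}\sigma_2^{2a_{l-2}}\cdots$.
Thus, up to the convention for mirror images, the knot and the link have the fractions
\[
[2a_l-1,2a_{l-1},\dots,2a_1]^-\quad\text{and}\quad[2a_l-1,2a_{l-1},\dots,2a_1,1]^-,
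\]
where $[c_1,c_2,\dots]^-=c_1-1/(c_2-1/\cdots)$.

\subsection{The $\g$ colored Jones polynomials}
Put $\lambda_k=\lambda$ for even $k$ and $\lambda_k=\lambda^*$ for odd $k$.
Let $\eps_k$ be the sign of $a_k$, and set
\[
\mathsf M=\mathsf C_{\lambda_0}(\mathsf T_{\lambda_1}^{\eps_1})^{|a_1|}\,
\mathsf C_{\lambda_1}(\mathsf T_{\lambda_2}^{\eps_2})^{|a_2|}\cdots
\mathsf C_{\lambda_{l-1}}(\mathsf T_{\lambda_l}^{\eps_l})^{|a_l|}.
\]
All factors are given by Definition~\ref{matrices} with the same $\mu$.

\begin{THM}\label{main}
Let $\g$ be any simple Lie algebra and $\lambda,\mu$ any dominant weights. Then
\begin{align*}
J^\g_\lambda(K(a_1,\dots,a_l);q)&=\theta_\lambda^{\,1-(-1)^l+2\sum_{k}(-1)^ka_k}\ \mathsf I\,\mathsf M\,\mathsf{ev}_{\lambda_l}\qquad(\text{with }\mu=\lambda),\\
J^\g_{\lambda,\mu}(L(a_1,\dots,a_l);q)&=\mathsf{coev}_\lambda\,\mathsf M\,\mathsf{ev}_{\lambda_l}.
\end{align*}
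\end{THM}
\begin{proof}
Remove the closing arc.
The resulting $(1,1)$-tangle acts on $V_\mu$ by a scalar $\Lambda$, which is the invariant of the blackboard-framed diagram divided by $\dim_qV_\mu$.
Identify a downward strand of color $\lambda$ with an upward strand of color $\lambda^*$.
The cap on $V_\lambda\otimes V_{\lambda^*}$ is then $\kappa\,\ev_\lambda$ for some $\kappa\neq0$.
The other cap composed with $\check R$ is the first cap with a negative curl.
By Lemma~\ref{cap}~(2), the other cap is therefore $(-1)^{H_\lambda}\kappa\,\ev_{\lambda^*}$.

Let $\psi\in\mathcal H_\lambda$ be the morphism given by the bottom cup, and let $f$ represent $\hat\psi$.
Theorem~\ref{twist} and Lemma~\ref{cap}~(1) give
\begin{equation}\label{scalar}
\Lambda=(-1)^{lH_\lambda}\kappa\,\ev_{\lambda_l}(\widehat{\beta\psi})=\theta_\lambda^{-l}\kappa\,f\,\mathsf M\,\mathsf{ev}_{\lambda_l}.
\end{equation}

For a knot, $\hat\psi$ is a multiple of $\eta_\lambda\otimes\xi_\lambda$.
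The trivial braid gives $\Lambda=1$, so we may take $\kappa f=\mathsf I$.
Each $\sigma_1$ crosses two oppositely oriented strands and contributes $-1$ to the writhe.
The factor $\sigma_2^2$ in the $k$-th $\phi$ contributes $2(-1)^k$, and $\tau^{a_k}$ contributes $2(-1)^{k-1}a_k$.
So the writhe is
\[
\mathrm{wr}=-l+(-1)^l-1-2\sum_k(-1)^ka_k.
\]
Multiplying \eqref{scalar} by $\theta_\lambda^{-\mathrm{wr}}$ gives the first formula.

For a link, $\hat\psi$ is an invariant vector.
The trivial braid gives $\Lambda=\dim_qV_\lambda$, so by Proposition~\ref{cup} we may take $\kappa f=(\dim_qV_\lambda)\,\mathsf{coev}_\lambda$.
The component of color $\lambda$ has self-writhe $-l$, and the other has no self-crossings.
Multiplying \eqref{scalar} by $\theta_\lambda^l/\dim_qV_\lambda$ gives the second formula.
\end{proof}

\begin{RMK}\label{count}
Let $d$ be the number of pairs $(k,r)$ with $i_k=j_r$, and expand the matrix products in Theorem~\ref{main}.
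In $\mathsf T^\pm$, the array of Definition~\ref{defW} determines $b,c,x'$ and $y'$.
So a full twist contributes $2d$ indices and a product of $2d$ binomial coefficients.
Between two twist regions, the two arrays in $\mathsf C$ have prescribed row sums, which leaves $2(d-N)$ indices.
For $\mathfrak{sl}_n$, take $\bi=(1;2,1;\dots;n-1,\dots,1)$ and its image $\bj$ under $k\mapsto n-k$.
Then $d=\sum_kk(n-k)=\binom{n+1}{3}$.
\end{RMK}

\subsection{The $\mathfrak{sl}_3$ colored Jones polynomials}
Write weights as $(m,n)$ in terms of the fundamental weights.
Then $(m,n)^*=(n,m)$, $\rho=(1,1)$ and
\[
((m,n),(m',n'))=\tfrac13(2mm'+mn'+nm'+2nn').
\]
Take $\bi=(1,2,1)$ and $\bj=(2,1,2)$.
A state with these words is a pair $x,y\in\mathbb{Z}_{\geq0}^3$ with $x_1+x_3=y_2$ and $x_2=y_1+y_3$.
For $b,y,y'\in\mathbb{Z}_{\geq0}^3$ put
\begin{multline*}
w_{m,n}(b;y,y')=\qb{m-y_2+y_3+b_3}{b_3}\qb{n-y_1+y_2-2y_3+b_2-b_3}{y_1-y_1'}\\
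\times\qb{n-y_3'}{y_3-y_3'}\qb{m-y_2'+y_3'}{b_1}
\end{multline*}
if $y'_k\leq y_k$ for all $k$, $y_2-y_2'=b_1+b_3$ and $y_1+y_3-y_1'-y_3'=b_2$.
Otherwise put $w_{m,n}(b;y,y')=0$.

\begin{THM}\label{sl3}
For all $m,n\geq0$, the polynomial $J^{\mathfrak{sl}_3}_{(m,n)}(K(a_1,\dots,a_l);q)$ is given by Theorem~\ref{main} with the following entries:
\begin{align*}
\mathsf Z^\eps_{(m,n)}(p,p')&=\sum_{b+c=x-x'}\sum_{y''}(-1)^{c_1+c_2+c_3}v^{\eps Q}\,w_{m,n}(c^\op;y,y'')\,w_{m,n}(b;y'',y'),\\
\mathsf C_{(m,n)}(p,p')&=v^{-2(\nu,\mu+\rho)}\,w_{m,n}(y;(m,m+n,n),x')\,w_{n,m}(x;(n,m+n,m),y'),\\
\mathsf{ev}_{(m,n)}(p)&=(-1)^{x_2+y_2}v^{x_2^2-x_2y_2+y_2^2-(m+1)y_2-(n+1)x_2}\\
&\qquad\times\qb{m}{x_3}\qb{n}{y_3}\qb{m-x_3+y_3}{x_1}\qb{n+x_3-y_3}{y_1}.
\end{align*}
Here $\nu=(m+x_2-2y_2,\,n-2x_2+y_2)$ and
\begin{align*}
Q&=B(c,x)-B(b,x')+m(b_1+b_3)+nb_2-(m+1)(c_1+c_3)-(n+1)c_2,\\
B(b,x)&=b_1(x_1-x_2+2x_3)+b_2(x_2-x_3)+b_3x_3 .
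\end{align*}
The row $\mathsf I$ may be placed at the state $(0,0)$.
For $l\geq1$ the resulting sum has $8\sum_k|a_k|+2(l-1)$ indices.
For two-component links the same entries apply, after the initial row $\mathsf{coev}_\lambda\mathsf C_\lambda$ has been computed from Proposition~\ref{cup} with $(z_1,z_2,z_3)=(1,2,1)$.
\end{THM}
\begin{proof}
Let $b$ have the word $(1,2,1)$ and $y$ the word $(2,1,2)$.
The array in Definition~\ref{defW} has only the four entries
\[
d_{32}=b_3,\qquad d_{21}=y_1-y_1',\qquad d_{23}=y_3-y_3',\qquad d_{12}=b_1.
\]
They give the four binomial coefficients above, in this order.
So $W_{(m,n)}(b;y,y')=w_{m,n}(b;y,y')$.
If the two words are exchanged, we get $w_{n,m}$ instead.
The array for $bc^\op$ splits into an array for $c^\op$ and an array for $b$, with intermediate monomial $y''$.
Moreover $e_\bi(n,m)=(m,m+n,n)$ and $e_\bj(n,m)=(n,m+n,m)$, and $H_{(m,n)}=2(m+n)$ is even.
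Substituting these gives the three formulas.
The count follows from Remark~\ref{count} with $d=4$ and $N=3$, since $\mathsf I\,\mathsf C$ and $\mathsf{ev}$ involve no sum.
\end{proof}

\begin{EX}
The left-handed trefoil is $K(-1)$.
The formula gives $q^2+q^4-q^6$ for the color $(1,0)$, and for the color $(1,1)$ it gives
\[
q^4+2q^6-2q^7+2q^8-2q^9+2q^{10}-4q^{11}+3q^{12}-2q^{13}+2q^{14}-2q^{15}+q^{16}.
\]
Both agree with the Rosso--Jones formula.
The figure-eight knot is $K(-1,-1)$, so for all $m$ and $n$
\[
J^{\mathfrak{sl}_3}_{(m,n)}(4_1;q)=\mathsf I\,\mathsf C_{(m,n)}\mathsf T^-_{(n,m)}\mathsf C_{(n,m)}\mathsf T^-_{(m,n)}\mathsf{ev}_{(m,n)},\qquad\mu=(m,n).
\]
For $(1,0)$ this is $q^3-q+1-q^{-1}+q^{-3}$, as the HOMFLY polynomial requires.
\end{EX}

\begin{RMK}
For the colors $(n,0)$, Yuasa's formula is shorter than ours, with one index for each full twist.
For $\mathfrak{sl}_n$, our number of indices grows with $n$, so we do not obtain a formula with the rank as a variable, as \cite{Wed,FZ} do for their colors.
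\end{RMK}

\subsection{Arbitrary links}
For a general link the reduction to two tensor factors in Theorem~\ref{twist} is not available.
The other formulas still apply.

\begin{THM}\label{holonomic}
Let $\g$ be any simple Lie algebra, including $G_2$, and let $L$ be any link.
Then $J^\g(L;q)$ is a $q$-holonomic function of the coordinates $h_i(\lambda)$ of the colors.
The same holds for the unnormalized invariant.
\end{THM}
\begin{proof}
Present $L$ as the plat closure of a braid, and regard every strand as an upward strand of color $\lambda$ or $\lambda^*$.
As in the proof of Theorem~\ref{main}, a cap is $\ev$ and a cup is $\Omega$ times the quantum dimension.
This holds up to signs $(-1)^{H_\lambda}$ and constants $\kappa^{\pm1}$, and the constants cancel along each component.

At each level of the diagram, write the current vector as a combination of tensor products of vectors $F^x\eta$ with word $\bi$.
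For the cups, use Proposition~\ref{cup} and Lemma~\ref{convert}.
To apply $\Theta^{\pm1}$ at a crossing, rewrite the second factor in terms of vectors $E^y\xi$ by Lemma~\ref{convert}.
Then use Proposition~\ref{theta} and Lemma~\ref{contract}, and rewrite the second factor back by Lemma~\ref{convert}.
The operators $P$ and $\Pi^{\pm1}$ and the framing correction contribute only powers of $v$.
For the caps, use Lemma~\ref{convert}, \eqref{evmove} and Lemma~\ref{contract}.

The result is a sum over a fixed number of non-negative indices.
They are bounded by a linear function of the colors and are subject to linear equations and inequalities.
The summand is a product of factors of the following kinds, where ``linear'' and ``quadratic'' refer to the indices and the colors:
\begin{itemize}
\item $-1$ to a linear power, and $u=v^{1/D}$ to an integral quadratic power;
\item binomial coefficients with linear entries;
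\item quantum integers with positive linear arguments and their inverses, coming from \eqref{Amatrix} and from the Weyl formula for $\dim_qV_\lambda$.
\end{itemize}

We use the following facts from \cite{GL,GL2}, with $u$ as the quantum parameter.
A function of $n\in\mathbb{Z}$ is $q$-holonomic if it satisfies a non-zero linear recursion with coefficients polynomial in $u$ and $u^n$.
The class of $q$-holonomic functions of several integer variables is closed under sums, products, affine substitutions, and summation of one variable between two others.

In particular, $(-1)^n$, $u^{\pm n}$, $u^{\pm n(n-1)/2}$ and the indicator function of $n\geq0$ are $q$-holonomic.
So are the functions $f_\pm(n)=([n]_i!)^{\pm1}$, extended by zero to $n<0$.
All the constraints and all the factors above are sums of products of affine substitutions of these functions.
For the binomial coefficients this follows from
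\[
\qb{h}{t}_i=f_+(h)f_-(t)f_-(h-t)+(-1)^tf_+(t-h-1)f_-(t)f_-(-h-1).
\]
Hence the sum is $q$-holonomic, with or without the normalizing quantum dimensions.
\end{proof}

\end{document}
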